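\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[Betti Numbers of Path Ideals]{Path Ideals of Rooted Trees:
Short Proofs and a Closed Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I=I_t(\Gamma)$ be the ideal of directed paths on $t$ vertices in a
rooted tree $\Gamma$. Bouchat, H\`a and O'Keefe found a recursion for the
graded Betti numbers of $I$ by proving that a certain mapping cone is
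minimal. We read both statements off a direct sum decomposition of $I/xI$,
where $x$ is a leaf. We then solve the recursion. Their bound on the
regularity, their formula for the linear strand and their classification of
linear resolutions follow by counting, with no further induction.
\end{abstract}

\maketitle

\section{Introduction}

The edge ideal of a graph has one generator for each edge. Replacing edges
by paths of a fixed length leads to the path ideals of Conca and De Negri
\cite{CD}. For rooted trees, their resolutions were studied by He and Van
Tuyl \cite{HeVT} and by Bouchat, H\`a and O'Keefe \cite{BHO}. The purpose of
this paper is to give simpler proofs of the theorems of \cite{BHO}.

\begin{definition}
Let $\Gamma$ be a rooted forest with vertex set $V$, its edges directed away
from the roots. Let $S=k[V]$ for a field $k$, and let $t\ge1$. A
\emph{$t$-path} is a directed path on $t$ vertices, which we identify with
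the product of its vertices. The \emph{path ideal} $I_t(\Gamma)\subset S$ is
generated by the $t$-paths.
\end{definition}

Everything in \cite{BHO} rests on one theorem: the mapping cone obtained by
deleting a leaf $x$ is minimal, so the Betti numbers of $I=I_t(\Gamma)$
satisfy a recursion. The proof there, like that of Sharifan's generalization
\cite[Theorem 2.4]{Sh}, lifts a map to the minimal resolutions and shows
that the lifting has no unit entries. The recursion can also be reached
through splittings of facet ideals \cite{HVT}. We observe instead that
$I/xI$ is the direct sum of two modules whose Betti numbers are the two
terms of the recursion. No lifting or splitting function has to be examined.
Reduction modulo a variable is a known device. In particular, the resulting
identity is the cyclic case of a formula of Boocher \cite{Bo}, as stated in
\cite[Proposition 3.2]{BS}. We prove what we need directly.

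The argument by liftings is itself short, so at this step the saving is
mainly in the tools. The saving in length comes from solving the recursion
once, which replaces the separate inductions of Sections 3, 4 and 5 of
\cite{BHO}. The solution is a sum over the induced subforests whose leaves
all have level $t-1$. Its closest relative is the theorem of Erey and Faridi
\cite{EF}, extending work of Kimura \cite{Ki} on graphs, which describes the
Betti numbers of any simplicial forest by well ordered facet covers. Our
formula may be seen as an explicit form of that description for path ideals,
but its proof does not use it. Explicit results for various families appear
in \cite{AF,BB,KM,KK,Sh}, and minimal Morse resolutions are constructed in
\cite{CHM}.

The paper is arranged as follows. Section \ref{sec.betti} proves the main
theorem (Theorem \ref{thm.main} and Corollary \ref{cor.rec}) and the closed
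formula (Theorem \ref{thm.closed}). Section \ref{sec.reg} determines the
regularity and deduces the bound of \cite{BHO} (Theorem \ref{thm.reg}).
Section \ref{sec.linear} treats the linear strand and linear resolutions
(Theorems \ref{thm.strand} and \ref{thm.linear}), and Section
\ref{sec.path} treats path graphs. No result on path ideals is assumed.

\section{A Recursion for the Betti Numbers and Its Solution}\label{sec.betti}

\noindent{\bf Conventions.}
The \emph{level} of a vertex is its distance from the root of its component,
and the \emph{height} of a forest is its largest level. A \emph{leaf} is a
vertex without children. The subtree \emph{rooted at} $v$ consists of $v$
and its descendants. A set of vertices is identified with the rooted forest
that it induces. We write
\[
B_t(\Gamma)=\sum_{i,j}\beta_{i,j}(S/I_t(\Gamma))\,y^iz^j .
\]
We use three textbook facts on graded resolutions (see \cite{Pe}).
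\begin{enumerate}
\item[(A)] If a variable $x$ is a nonzerodivisor on a finitely generated
graded $S$-module $M$, then $M$ over $S$ and $M/xM$ over $S/(x)$ have the
same graded Betti numbers. In particular, unused variables may be ignored.
\item[(B)] A graded free resolution whose graded ranks equal the Betti
numbers is minimal.
\item[(C)] If $I$ and $I'$ are generated in disjoint sets of variables, then
the minimal resolution of $S/(I+I')$ is the tensor product of those of $S/I$
and $S/I'$.
\end{enumerate}

\medskip
\noindent{\bf Deleting a Leaf.}
We begin with the main theorem.

\begin{theorem}[{\cite[Theorem 2.7]{BHO}}]\label{thm.main}
Let $x$ be any leaf of $\Gamma$ of level at least $t-1$, and let $m$ be the
$t$-path ending at $x$. Then for all $i$ and $j$,
\begin{equation}\label{eq.main}
\beta_{i,j}(S/I_t(\Gamma))=\beta_{i,j}(S/I_t(\Gamma\setminus x))
+\beta_{i-1,j-t}\big(S/(I_t(\Gamma\setminus x):m)\big).
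\end{equation}
Moreover, the mapping cone formed from minimal resolutions of the first two
modules in
\[
0\to \big(S/(I_t(\Gamma\setminus x):m)\big)(-t)\xrightarrow{\ m\ }
S/I_t(\Gamma\setminus x)\to S/I_t(\Gamma)\to0
\]
is a minimal free resolution of $S/I_t(\Gamma)$.
\end{theorem}

\begin{proof}
Write $I=I_t(\Gamma)$, $S=R[x]$ and $m=xu$. Let $J\subset R$ be the path
ideal of $\Gamma\setminus x$, and let $K=J+uR$. The only generator of $I$
involving $x$ is $m$, so sorting by powers of $x$ gives
\[
I=J\oplus xK\oplus x^2K\oplus\cdots,\qquad
xI=xJ\oplus x^2K\oplus\cdots .
\]
Hence, as graded $R$-modules,
\[
I/xI\;\cong\;J\oplus(K/J)(-1)\;\cong\;J\oplus\big(R/(J:u)\big)(-t).
\]
Take $\beta_{i-1,j}$ of both sides. By (A) and the equality $JS:m=(J:u)S$,
the result is \eqref{eq.main} for $i\ge1$; the case $i=0$ is trivial. The
right side of \eqref{eq.main} lists the graded ranks of the cone, so the
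cone is minimal by (B).
\end{proof}

For a deepest leaf, the colon ideal is made of path ideals. Suppose that
$\Gamma$ has a $t$-path, and fix the following notation.
\begin{itemize}
\item $m=x_1\cdots x_t$ is a $t$-path ending at a vertex $x_t$ of maximal
level.
\item $T$ is the subtree rooted at $x_1$. It has height $t-1$.
\item $Z=\{x_0\}$ if $x_1$ has a parent $x_0$, and $Z=\emptyset$ otherwise.
\item $\Gamma'=\Gamma\setminus(T\cup Z)$.
\item For $1\le j<t$, the forest $F_j$ consists of the subtrees rooted at
the children of $x_j$ other than $x_{j+1}$. It has height at most $t-j-1$.
\end{itemize}
The sets $\{x_1,\dots,x_t\}$, $Z$, $\Gamma'$, $F_1,\dots,F_{t-1}$ partition
$V$.

\begin{lemma}\label{lem.colon}
We have
$I_t(\Gamma\setminus x_t):m=(Z)+I_t(\Gamma')+\sum_{j=1}^{t-1}I_{t-j}(F_j)$.
\end{lemma}

\begin{proof}
The colon is generated by the monomials $Q/\gcd(Q,m)$, where $Q\ne m$ is a
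$t$-path. Paths through $x_0$ give multiples of $x_0$, and
$x_0x_1\cdots x_{t-1}$ gives $x_0$ itself. Every other path lies in
$\Gamma'$ or in $T$. Those in $\Gamma'$ are coprime to $m$. Those in $T$
start at $x_1$, so they have the form $x_1\cdots x_jQ'$ with $Q'$ a
$(t-j)$-path of $F_j$. Every such $Q'$ occurs, because it must start at a
root of $F_j$.
\end{proof}

Theorem \ref{thm.main}, Lemma \ref{lem.colon} and (C) give the recursive
formula.

\begin{corollary}\label{cor.rec}
With the notation above,
\[
B_t(\Gamma)=B_t(\Gamma\setminus x_t)
+yz^t(1+yz)^{|Z|}\,B_t(\Gamma')\prod_{j=1}^{t-1}B_{t-j}(F_j).
\]
In particular, the graded Betti numbers are the same over every field.
\end{corollary}

\begin{remark}
Lemma \ref{lem.colon} is \cite[Lemma 2.8]{BHO} with one redundant summand
removed. The summand indexed there by $j=0$ lies in $I_t(\Gamma')$, and it
has to be omitted before (C) is applied.
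\end{remark}

\noindent{\bf A Closed Formula.}
The recursion enumerates the following sets.

\begin{definition}
A set $U\subseteq V$, possibly empty, is \emph{$t$-perfect} if every leaf of
the forest $U$ has level exactly $t-1$ in $U$. Let $\lambda(U)$ be the
number of leaves of $U$, and let $\partial U$ be the set of vertices outside
$U$ that have a child in $U$. The \emph{weight} of $U$ is
\[
w(U)=y^{\lambda(U)}z^{|U|}(1+yz)^{|\partial U|}.
\]
\end{definition}

\begin{theorem}\label{thm.closed}
For every rooted forest $\Gamma$ and every $t\ge1$,
\[
B_t(\Gamma)=\sum_{U\ t\text{-perfect}}w(U).
\]
\end{theorem}

\begin{proof}
We induct on $|V|$, for all $t$ at once. If there is no $t$-path, both sides
equal $1$. Otherwise we match the two terms of Corollary \ref{cor.rec}. The
$t$-perfect sets avoiding $x_t$ are those of $\Gamma\setminus x_t$. Their
weights are unchanged because $x_t$ has no child, so they give the first
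term.

A $t$-perfect set containing $x_t$ has $x_t$ as a leaf, so it contains
$x_1,\dots,x_t$ and avoids $Z$. The sets with these two properties are the
sets
\[
U=\{x_1,\dots,x_t\}\sqcup U'\sqcup U_1\sqcup\dots\sqcup U_{t-1},
\qquad U'\subseteq\Gamma',\quad U_j\subseteq F_j .
\]
The leaves of such a $U$ are $x_t$ and the leaves of $U',U_1,\dots,U_{t-1}$.
No edge joins $U'$ to the rest of $U$. A leaf of $U_j$ has level $t-1$ in
$U$ if and only if it has level $t-j-1$ in $U_j$: each condition says that
it has level $t-1$ in $T$ and that $U$ contains all its ancestors in $T$.
Thus $U$ is $t$-perfect if and only if $U'$ is $t$-perfect and each $U_j$ is
$(t-j)$-perfect. In that case, computing $\partial U_j$ in $F_j$ and
$\partial U'$ in $\Gamma'$, we have $\partial U_j=\emptyset$ and
$\partial U=Z\sqcup\partial U'$. Therefore
\[
w(U)=yz^t(1+yz)^{|Z|}\,w(U')\prod_{j=1}^{t-1}w(U_j),
\]
and summing over $U',U_1,\dots,U_{t-1}$ gives the second term.
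\end{proof}

\begin{example}
Let $\Gamma$ have edges $(r,a)$, $(r,b)$, $(a,c)$ and $(b,d)$. Its
$2$-perfect sets are $\emptyset$, $ra$, $rb$, $rab$, $ac$, $bd$ and $abcd$.
The last three have $\partial U=\{r\}$, and the others have
$\partial U=\emptyset$. So
\[
B_2(\Gamma)=1+2yz^2+y^2z^3+(2yz^2+y^2z^4)(1+yz).
\]
\end{example}

From now on $\Gamma$ is a rooted tree, $t\ge2$, and ``perfect'' means
$t$-perfect.

\section{The Regularity}\label{sec.reg}

Let $l_t(\Gamma)$ count the leaves of $\Gamma$ of level at least $t-1$, and
let $p_t(\Gamma)$ be the largest size of a family of vertex-disjoint
$(t+1)$-paths. The inequality below is \cite[Theorem 3.4]{BHO}.

\begin{theorem}\label{thm.reg}
We have
\[
\reg(S/I_t(\Gamma))=\max_{U\text{ perfect}}\big(|U|-\lambda(U)\big)
\le(t-1)\big[l_t(\Gamma)+p_t(\Gamma)\big].
\]
\end{theorem}

\begin{proof}
Every term $y^iz^j$ of $w(U)$ has $j-i=|U|-\lambda(U)$, so the equality
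follows from Theorem \ref{thm.closed}. A perfect set $U$ is a union of
$\lambda(U)$ paths on $t$ vertices, so $|U|-\lambda(U)\le(t-1)\lambda(U)$.
It remains to prove $\lambda(U)\le l_t(\Gamma)+p_t(\Gamma)$.

Let $v$ be a leaf of $U$. If no descendant of $v$ in $\Gamma$ belongs to
$U$, let $v^*$ be a leaf of $\Gamma$ in the subtree rooted at $v$. Its level
is at least $t-1$. Otherwise, take a descendant $r\in U$ of least level, and
let $v^*$ be the parent of $r$. Then $v^*\notin U$, so $r$ is the root of a
component of $U$, and $v^*$ followed by a $t$-path of that component is a
$(t+1)$-path.

In both cases $v$ is the first vertex of $U$ on the walk from $v^*$ to the
root, so $v\mapsto v^*$ is injective. Hence the first case occurs at most
$l_t(\Gamma)$ times. In the second case, distinct vertices $v^*$ lead into
distinct components, so the $(t+1)$-paths are disjoint. This case therefore
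occurs at most $p_t(\Gamma)$ times.
\end{proof}

\section{The Linear Strand and Linear Resolutions}\label{sec.linear}

A nonempty perfect set $U$ has a non-leaf on each of its levels
$0,\dots,t-2$. Thus $|U|-\lambda(U)\ge t-1$, with equality exactly when all
leaves of $U$ have the same parent $v$. In that case we call $U$ a
\emph{fan at $v$}. It consists of the $(t-1)$-path ending at $v$ and a
nonempty set of children of $v$. By Theorem \ref{thm.closed}, the fans
account for the linear strand and for nothing else.

\begin{theorem}[{\cite[Theorem 4.2]{BHO}}]\label{thm.strand}
For $i\ge1$,
\[
\beta_{i,i+t}(I_t(\Gamma))=
\begin{cases}
\displaystyle\sum_{v\in V}\binom{\deg v}{i+1}&\text{if }t=2,\\[3ex]
\displaystyle\sum_{\level(v)\ge t-1}\binom{\deg v}{i+1}
+\sum_{\level(v)=t-2}\binom{\deg v-1}{i+1}&\text{if }t>2.
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $v$ have level at least $t-2$ and have $c$ children. Put $e=0$ if
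$\level(v)=t-2$, and $e=1$ otherwise. The fans at $v$ have total weight
$z^{t-1}\big((1+yz)^c-1\big)(1+yz)^e$, in which $y^{i+1}z^{i+t}$ has
coefficient $\binom{c+e}{i+1}$. Now sum over $v$, using $c=\deg v$ at the
root and $c=\deg v-1$ elsewhere.
\end{proof}

\begin{definition}
The \emph{clean form} $C(\Gamma)$ is the subtree formed by the vertices that
lie on $t$-paths. Equivalently, it is what remains when leaves of level less
than $t-1$ are deleted repeatedly. A rooted tree of height $h$ is a
\emph{broom} if it has a directed path $x_0,\dots,x_h$, the \emph{handle},
such that every other vertex is a child of some $x_i$ with $i\ge h-t$.
\end{definition}

These notions come from \cite{BHO}. We have made explicit that the handle is
a longest path, which the next theorem requires.

\begin{theorem}[{\cite[Theorem 4.5]{BHO}}]\label{thm.linear}
For $\Gamma$ of height at least $t-1$, these conditions are equivalent:
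\begin{enumerate}
\item the first syzygies of $I_t(\Gamma)$ are linear;
\item the resolution of $I_t(\Gamma)$ is linear;
\item $C(\Gamma)$ is a broom of height at most $2t-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $Q(v)$ for the $t$-path ending at $v$. Condition (2) says that every
nonempty perfect set is a fan, and it clearly implies (1). If a perfect set
has leaves $v,v'$ with different parents, then $U=Q(v)\cup Q(v')$ is
perfect, $\lambda(U)=2$ and $|U|>t+1$. So $\beta_{1,|U|}(I_t(\Gamma))\ne0$,
and (1) fails. Thus (1) and (2) are equivalent.

Perfect sets lie in $C(\Gamma)$, so we may assume $\Gamma=C(\Gamma)$. Let
$x_0,\dots,x_h$ be a longest directed path. If (3) fails, then one of the
following cases occurs, and each gives a perfect set that is not a fan.
\begin{itemize}
\item If $h\ge2t$, take $Q(x_{t-1})\cup Q(x_h)$.
\item If a leaf $v$ of level $d$ has its parent off the path, take
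$Q(v)\cup Q(x_d)$.
\item If a leaf $v$ is a child of $x_i$ with $i<h-t$, take
$Q(v)\cup Q(x_h)$.
\end{itemize}

Conversely, let $\Gamma$ be a broom with handle $x_0,\dots,x_h$. Suppose
that a perfect set has leaves $v,v'$ with parents $x_a,x_b$, where $a<b$.
These leaves have different levels in $\Gamma$, so they lie in different
components. Hence no vertex of $Q(v)$ equals or is adjacent to one of
$x_{b-t+2},\dots,x_b$, and every handle vertex of $Q(v)$ has index at most
$b-t\le h-t-1$. Applied to $x_a$, this forces $v$ to lie on the handle.
Applied to $v$, it gives $t-1\le\level(v)\le h-t-1$, that is, $h\ge2t$. So
(3) implies (2).
\end{proof}

\section{The Case of Path Graphs}\label{sec.path}

Let $L_n$ be the directed path on $n\ge t$ vertices, and take
$\binom ab=0$ unless $0\le b\le a$. A formula for all Betti numbers of
$I_t(L_n)$ was given by Alilooee and Faridi \cite{AF}. Theorem
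\ref{thm.closed} gives one in the following form.

\begin{corollary}
We have $\beta_{i,j}(S/I_t(L_n))=0$ unless $j=i+s(t-1)$ for an integer
$s\ge0$, and then
\[
\beta_{i,j}(S/I_t(L_n))
=\binom{n-st}{s}\binom{s}{i-s}+\binom{n-st}{s-1}\binom{s-1}{i-s}.
\]
\end{corollary}

\begin{proof}
A perfect set with $s$ leaves consists of $s$ disjoint, pairwise nonadjacent
$t$-paths. Exactly $\binom{n-st}{s}$ such sets avoid the root, and they have
$|\partial U|=s$. Exactly $\binom{n-st}{s-1}$ contain the root, and they
have $|\partial U|=s-1$.
\end{proof}

\begin{remark}
The first summand is nonzero exactly when $s(t+1)\le n$ and $s\le i\le2s$.
The second is nonzero exactly when $s(t+1)\le n+1$ and $s\le i\le2s-1$. This
recovers the results of \cite[Section 5]{BHO}, among them
\begin{align*}
\reg(S/I_t(L_n))&=(t-1)\Big\lfloor\frac{n+1}{t+1}\Big\rfloor,\\
\pd(S/I_t(L_n))&=\max\Big\{2\Big\lfloor\frac{n}{t+1}\Big\rfloor,\
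2\Big\lfloor\frac{n+1}{t+1}\Big\rfloor-1\Big\}.
\end{align*}
The projective dimension is originally due to He and Van Tuyl \cite{HeVT}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} A. Alilooee and S. Faridi, \emph{Graded Betti numbers of path
ideals of cycles and lines}, J. Algebra Appl. 17 (2018), 1850011.

\bibitem{Bo} A. Boocher, \emph{Free resolutions and sparse determinantal
ideals}, Math. Res. Lett. 19 (2012), 805--821.

\bibitem{BS} A. Boocher and J. Seiner, \emph{Lower bounds for Betti numbers
of monomial ideals}, arXiv:1706.09866.

\bibitem{BB} R. R. Bouchat and T. M. Brown, \emph{Multi-graded Betti numbers
of path ideals of trees}, J. Algebra Appl. 16 (2017), 1750018.

\bibitem{BHO} R. R. Bouchat, H. T. H\`a and A. O'Keefe, \emph{Path ideals of
rooted trees and their graded Betti numbers}, J. Combin. Theory Ser. A 118
(2011), 2411--2425; arXiv:1008.4829.

\bibitem{CHM} T. Chau, T. H. H\`a and A. Maithani, \emph{Monomial ideals
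with minimal generalized Barile--Macchia resolutions}, arXiv:2412.11843.

\bibitem{CD} A. Conca and E. De Negri, \emph{$M$-sequences, graph ideals,
and ladder ideals of linear type}, J. Algebra 211 (1999), 599--624.

\bibitem{EF} N. Erey and S. Faridi, \emph{Betti numbers of monomial ideals
via facet covers}, arXiv:1501.02496.

\bibitem{HVT} H. T. H\`a and A. Van Tuyl, \emph{Splittable ideals and the
resolutions of monomial ideals}, J. Algebra 309 (2007), 405--425.

\bibitem{HeVT} J. He and A. Van Tuyl, \emph{Algebraic properties of the path
ideal of a tree}, Comm. Algebra 38 (2010), 1725--1742.

\bibitem{KM} D. Kiani and S. Saeedi Madani, \emph{Betti numbers of path
ideals of trees}, Comm. Algebra 44 (2016), 5376--5394.

\bibitem{Ki} K. Kimura, \emph{Non-vanishingness of Betti numbers of edge
ideals}, in: Harmony of Gr\"obner Bases and the Modern Industrial Society,
World Scientific, 2012, 153--168.

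\bibitem{KK} Ajay Kumar and Arvind Kumar, \emph{Powers of facet ideals of
simplicial trees}, arXiv:2306.01994.

\bibitem{Pe} I. Peeva, \emph{Graded Syzygies}, Springer, 2011.

\bibitem{Sh} L. Sharifan, \emph{Minimal free resolution of monomial ideals
by iterated mapping cone}, arXiv:1708.08370.

\end{thebibliography}

\end{document}
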